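# Superconvergence of the Direct Discontinuous Galerkin Method after Shock Formation, Uniformly in the Viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the direct discontinuous Galerkin (DDG) method with tensor-product polynomials of degree $k\ge1$ for $u_t+\nabla\cdot f(u)=\varepsilon\Delta u$, in any dimension and at times when shocks or shock layers are present. Near every nonsonic characteristic that has not met a singularity, we prove that the pointwise error is $O(h^{k+1})$ and that a standard local filter reduces it to $O((h+\varepsilon)h^{2k})$. The constants are independent of $\varepsilon\in[0,1]$. We also locate the superconvergence points of the solution and of its derivatives at every cell Péclet number. The flux may be nonconvex, and nothing is assumed about the shocks. The scheme contains a conservative limiter, which is never active if $h\le c\,\varepsilon^{1+2b}$, where the parameter $b>0$ may be arbitrarily small.

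## 1. Introduction

We consider the DDG method for the periodic problem
$$\partial_tu^\varepsilon+\nabla\cdot f(u^\varepsilon)=\varepsilon\Delta u^\varepsilon\quad\text{in }\mathbb T^d\times(0,T],\qquad u^\varepsilon(\cdot,0)=u_0, \tag{1.1}$$
where $f=(f_1,\dots,f_d)$ and $u_0$ are smooth and $0\le\varepsilon\le1$. We write $u=u^0$ for the entropy solution of the inviscid problem. The time $T$ is arbitrary, so $u$ generally has shocks.

The DDG method is due to Liu and Yan [20], and optimal error estimates were obtained in [19]. Its superconvergence was proved by Cao, Liu and Zhang [2] for linear equations in one dimension. Zhang and Cao [29] treated (1.1) with $d=2$ and $\varepsilon=1$. They obtained the mean-square orders $2k$ at nodes, $k+2$ at Lobatto points and $k+1$ for the gradient at Gauss points. For nonlinear conservation laws in one dimension see [3]. Superconvergence after filtering goes back to [1, 6]. It was proved for linear convection-diffusion equations in [14] and, with a reduced order, for one-dimensional nonlinear conservation laws in [22]. The lack of such a theory for nonlinear multidimensional convection-diffusion problems is pointed out in [12].

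These results require a globally smooth solution. Once a shock has formed, their constants blow up as $\varepsilon\to0$. Yet DG methods are designed for this situation, and high accuracy away from shocks has been observed since [7]. Local estimates are known for linear problems [15, 5]. For nonlinear problems we know only of one-dimensional results, such as the first-order pointwise bounds of Tadmor and Tang [27] and the analysis of difference schemes by Engquist and Sjögreen [10]. Wei and Shu [28] recently constructed DG schemes that have optimal order for smooth solutions and, for convex fluxes and bounded approximations, converge in the presence of shocks.

Our purpose is to show that superconvergence survives shock formation, uniformly in $\varepsilon$. Near every nonsonic characteristic that has not met a singularity of $u$, we prove
$$|u^\varepsilon-u_h|\le Ch^{k+1},\qquad |u^\varepsilon-\mathcal K_h*u_h|\le C(h+\varepsilon)h^{2k}\qquad(0\le\varepsilon\le1),$$
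where $\mathcal K_h$ is the B-spline kernel of [1, 6]. The second bound joins the parabolic order $2k$ to the hyperbolic order $2k+1$. We also compute the leading term of the error. The precise statement is Theorem 5.2.

The main difficulty is that weighted energy estimates localize the error only where it is already small in the maximum norm. One must first exclude thin spikes that leave a shock and cross the characteristics. We do so by a De Giorgi iteration based on Serre's compensated integrability [23]. For exact entropy solutions, such iterations are due to Silvestre [25] and to Serre and Silvestre [24]. Here the iteration is applied to the scheme, in slabs of width $(h+\varepsilon)^{1/2}$. This allows fluxes such as $f_1=f_2=u^2/2$, which have no regularizing effect in some directions. The second ingredient is a version of the correction functions of [4, 29] that is uniform in $\varepsilon/h$. We combine it with Strang's argument [26] and with an average over all translates of the mesh.

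Section 2 presents the scheme, and Section 3 proves uniform convergence away from shocks. Correction functions are constructed in Section 4, and superconvergence is proved in Section 5. Sections 6 and 7 contain examples and concluding remarks.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Derivatives inside them are taken cell by cell. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $h$ and $\varepsilon$.

## 2. DDG schemes

Fix a compact interval $I$ containing the range of $u_0$ in its interior. We assume:

**(F)** The span of $f''(s),f'''(s),\dots$ is the same subspace $\Lambda\ne\{0\}$ of $\mathbb R^d$ for all $s\in I$.

Every nonlinear real-analytic flux satisfies (F).

Divide $\mathbb T^d$ into equal cubes $K=x_K+hY$, where $Y=[-\frac12,\frac12]^d$. Let $V_h$ be the space of piecewise $\mathbb Q_k$ functions, $k\ge1$, and let $\Pi$ be the $L^2$ projection onto it. A face $e$ normal to the $i$th axis has a left cell $K^-$ and a right cell $K^+$. On $e$ put $[w]=w^+-w^-$, $\{w\}=\frac12(w^++w^-)$ and
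$$\widehat f_i(w)=\{f_i(w)\}-\tfrac\alpha2[w],\qquad \widehat{\partial_iw}=\beta_0h^{-1}[w]+\{\partial_iw\}+\beta_1h[\partial_i^2w].$$
The convection and diffusion forms are
$$F(w,v)=(f(w),\nabla v)+\sum_e\int_e\widehat f_i(w)[v],\qquad A=\sum_eA_e,$$
$$A_e(w,v)=\frac12\int_{K^-\cup K^+}\partial_iw\,\partial_iv+\int_e\big(\widehat{\partial_iw}\,[v]+[w]\{\partial_iv\}\big).$$
We require
$$\alpha>\max_i\max_I|f_i'|,\qquad\beta_0>\sup_{p\in\mathbb P_{k-1}}\frac{2(p(1)-2\beta_1p'(1))^2}{\int_{-1}^1p^2}.$$
As in [19], the second condition and the Cauchy–Schwarz inequality give
$$A_e(w,w)\gtrsim\|\partial_iw\|^2_{K^-\cup K^+}+h^{-1}\|[w]\|_e^2\qquad(w\in V_h). \tag{2.1}$$
Thus $A$ is bounded and coercive for $\|w\|_E^2=\|\nabla w\|^2+h^{-1}\sum_e\|[w]\|_e^2$.

For a smooth vector field $a$, the linearized convection form is
$$\begin{aligned}C_a(w,v)&=(aw,\nabla v)+\sum_e\int_e\big(a_i\{w\}-\tfrac\alpha2[w]\big)[v]\\&=-(\nabla\cdot(aw),v)-\sum_e\int_e\big(a_i\{v\}+\tfrac\alpha2[v]\big)[w].\end{aligned} \tag{2.2}$$
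For smooth $\psi$, averaging the two expressions yields
$$C_a(w,\psi^2w)=\big(\psi\,a\cdot\nabla\psi-\tfrac12\psi^2\nabla\cdot a,\ w^2\big)-\tfrac\alpha2\sum_e\|\psi[w]\|_e^2. \tag{2.3}$$

Fix $b\in(0,\frac14]$. Define an effective viscosity $\nu$ and a threshold $\theta$ by
$$(\nu,\theta)=\begin{cases}(\frac\alpha2h+\beta_0\varepsilon,\ h^{1/2+b}),&\varepsilon<h,\\(\varepsilon,\ \varepsilon^b),&\varepsilon\ge h.\end{cases}$$
Then $\nu$ is comparable to $h+\varepsilon$, and $h/\theta\to0$ as $h\to0$.

Let $\bar w$ be the cell average, $w^\circ=w-\bar w$, and $\omega_K(w)=h^{-d/2}\|w^\circ\|_K$. Let $o_K(w)$ be the oscillation of $w$ over $K$ and its face neighbours. Define $N_h(w)\in V_h$ by $(N_h(w),v)=F(w,v)-\varepsilon A(w,v)$ for all $v\in V_h$. The scheme is
$$\partial_tu_h=N_h(u_h)-\sigma_Ku_h^\circ\quad\text{on }K,\qquad u_h(0)=\Pi u_0, \tag{2.4}$$
$$\sigma_K=\min\Big\{1,\Big(\frac{\omega_K(u_h)}\theta-1\Big)_+\Big\}\,\frac{\max\{0,(N_h(u_h),u_h^\circ)_K\}}{\|u_h^\circ\|_K^2},$$
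with $\sigma_K=0$ when $\omega_K\le\theta$.

Without its last term, (2.4) is the DDG method of [29] with a Lax–Friedrichs flux. The last term is a scaling limiter in continuous time, and it does not change cell averages. Damping terms of this form appear in [21, 28]. Bounding the high-order part of a scheme by a power of $h$ is a classical device [8].

The right side of (2.4) is locally Lipschitz, and $\omega_K$ cannot increase while $\omega_K\ge2\theta$. Hence, for small $h$ and as long as $u_h$ has values in $I$,
$$\omega_K\le2\theta,\qquad\sigma_K\|u_h^\circ\|_K\le\|N_h(u_h)\|_K\lesssim\nu h^{d/2-2}o_K(u_h). \tag{2.5}$$

**Lemma 2.1.** *Let $\psi_h>0$ be piecewise constant, with $|[\log\psi_h]|\le\varkappa h\lesssim1$ on all faces. For $z,z'\in V_h$,*
$$|A(\psi_h^{-1}z,\psi_hz')-A(z,z')|\lesssim\varkappa\big(\|z\|_E\|z'\|+\|z\|\|z'\|_E\big)+\varkappa^2\|z\|\|z'\|.$$

*Proof.* In each $A_e$ we may normalize $\psi_h=1$ on $K^-$. The arguments then differ from $z,z'$ by factors $1+O(\varkappa h)$ on $K^+$. Apply the inverse inequality to these differences. ∎

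The next lemma shows that the limiter is idle when the layers are resolved.

**Lemma 2.2.** *There is $c>0$ with the following property. If $h\le c\,\varepsilon^{1+2b}$, then as long as $u_h$ has values in $I$, all $\sigma_K$ vanish and*
$$|u_h(\cdot,t)|_*\lesssim\varepsilon^{-1/2},\qquad\text{where }|w|_*=\sup_{x,x'}\frac{|w(x)-w(x')|}{(|x-x'|+h)^{1/2}}.$$

*Proof.* The bound implies $\omega_K\lesssim(h/\varepsilon)^{1/2}$, so $\omega_K\le\theta/2$ for small $c$. By continuity in time it suffices to prove it when $\sigma_K=0$.

The semigroup generated by $-A$ is a tensor product of one-dimensional semigroups $S(s)$, which we consider on the whole line. Call $\Phi\in V_h$ admissible if $|(\Phi,v)|\lesssim\mathrm{TV}(v)$ for compactly supported $v\in V_h$. We claim that, for admissible $\Phi$,
$$\|S(s)w\|_\infty+s^{1/4}|S(s)w|_*\lesssim\|w\|_\infty,\qquad\|S(s)\Phi\|_\infty\lesssim s^{-1/2}. \tag{2.6}$$
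For $s\le h^2$ this follows from inverse inequalities.

For $s>h^2$ we use Davies' method of exponential weights. Let $\psi_h=e^{-|x_K-x_0|/\sqrt s}$ on $K$, and put $\|z\|_{\mathcal V}=\|z\|_E+s^{-1/2}\|z\|$. By Lemma 2.1, the form $A(\psi_h^{-1}z,\psi_hz')+Cs^{-1}(z,z')$ is uniformly bounded and coercive on $\mathcal V$. The standard estimates for analytic semigroups show that $\psi_hS(s)\psi_h^{-1}$ has norm $O(s^{-1/2})$ from $L^2$ to $\mathcal V$, and norm $O(s^{-1})$ from $\mathcal V'$ to $\mathcal V$. Moreover,
$$\|\psi_hw\|\lesssim s^{1/4}\|w\|_\infty,\qquad\|\psi_h\Phi\|_{\mathcal V'}\lesssim s^{1/4},\qquad s^{-1/4}\|z\|_\infty+|z|_*\lesssim\|z\|_{\mathcal V}.$$
Since $x_0$ is arbitrary, (2.6) follows.

In $d$ dimensions, $F(u_h,\cdot)$ and $A(\Pi u_0,\cdot)$ are sums of $d$ terms, the $i$th being admissible in $x_i$ uniformly in the other variables. Apply Duhamel's formula to $u_h$ on $[t-\varepsilon,t]$ if $t\ge\varepsilon$, and to $u_h-\Pi u_0$ on $[0,t]$ otherwise. This gives
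$$|u_h|_*\lesssim\varepsilon^{-1/2}+\int_0^\varepsilon(\varepsilon r)^{-3/4}dr\lesssim\varepsilon^{-1/2}.\qquad∎$$

## 3. Uniform convergence away from shocks

**Theorem 3.1.** *For sufficiently small $\nu$, the solution $u_h$ exists on $[0,T]$ and has values in $I$. If $u\le\kappa_*$ a.e. near $(x_0,t_0)$, where $t_0\ge0$, then*
$$\limsup_{\nu\to0,\ (x,t)\to(x_0,t_0)}u_h(x,t)\le\kappa_*. \tag{3.1}$$
*The corresponding lower bound holds, and both bounds hold for $u^\varepsilon$ as $\varepsilon\to0$. In particular, $u_h$ and $u^\varepsilon$ converge to $u$ locally uniformly on any relatively open set where $u$ is continuous.*

Take sequences with $\nu\to0$ and $(x_n,t_n)\to(x_0,t_0)$ such that $u_h$ has values in $I$ on $[0,t_n]$. It suffices to prove (3.1) along such sequences. Indeed, the lower bound is symmetric, and the choices $\kappa_*=\max u_0$ and $\min u_0$ then exclude a first time at which $u_h$ reaches $\partial I$. After passing to a subsequence, we are in one of three cases:

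- (I) $\varepsilon<h$, and we put $v=\bar u_h=u_h+O(\theta)$;
- (II) $\varepsilon\ge h$, and we put $v=u_h$;
- (III) $v=u^\varepsilon$ and $\nu=\varepsilon>0$.

We regard $v$ as a periodic function on $\mathbb R^d\times[0,t_n]$.

By (F), $f'=\mathbf c+f'_\Lambda$ with a constant $\mathbf c\in\Lambda^\perp$ and $f'_\Lambda\in\Lambda$. Introduce coordinates $X=(t,y,z)$ by
$$x=y+z_n+\mathbf ct+\sqrt\nu\,z,\qquad y\in\Lambda,\quad z\in\Lambda^\perp.$$
Here $z_n\in\Lambda^\perp$ is chosen so that $z=0$ at $(x_n,t_n)$, and we write $z_0=\lim z_n$. In this section all integrals and measures are multiplied by $\nu^{-(\dim\Lambda^\perp)/2}$, so that $dx\,dt$ becomes $dX$. Put
$$Q_s=\{X:|X-X_0|<s,\ 0\le t\le t_n\}.$$
The centre $X_0$ is arbitrary until Section 3.3.

An entropy pair $(\eta,q)$, with $q'=\eta'f'$, is normalized so that $q=\mathbf c\eta+q_\Lambda$ with $q_\Lambda\in\Lambda$. In the new coordinates, $\eta\partial_t+q\cdot\nabla_x$ becomes $\eta\partial_t+q_\Lambda\cdot\nabla_y$, and $\nu\Delta_x=\nu\Delta_y+\Delta_z$.

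### 3.1. Entropy balance

We record the dissipation at each level $\varsigma\in I$ by a measure, as in the kinetic formulation [18].

**Lemma 3.1.** *There is a periodic, locally finite measure $\mu\ge0$ in the variables $(x,t,\varsigma)$ with the following property. Put*
$$\mathcal E(\kappa,s)=|Q_s\cap\{v>\kappa\}|+|Q_s\cap\{v>\kappa,\ t=t_n\}|_d+\mu(Q_s\times(\kappa,\infty)),$$
*where $|\cdot|_d$ is the measure $dy\,dz$. Let $\nu^{b/2}\le\delta\le1$ and $\nu^b\le\tau\le\delta$. Let $\eta,q$ vanish on $I\cap(-\infty,\kappa+\delta]$, with $\|\eta\|_{C^3(I)}\le1$. Let $\varphi$ be smooth, vanish outside $Q_{s-\delta}$, and satisfy $|\nabla_x^j\varphi|\lesssim(\tau\sqrt\nu)^{-j}$ for $0\le j\le3$. Then*
$$\Big[\int\eta(v)\varphi\,dx\Big]_0^{t_n}+\int\eta''\varphi\,d\mu=\iint\big(\eta(v)\varphi_t+q(v)\cdot\nabla\varphi+\nu\eta(v)\Delta\varphi\big)+O\big(\nu^b\tau^{-4}\mathcal E(\kappa,s)\big). \tag{3.2}$$
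*Moreover, the total variation in $x$, including jumps, satisfies*
$$\sqrt\nu\int_{Q_{s-\delta}}|\nabla_x\eta(v)|\lesssim\delta^{-1}\mathcal E(\kappa,s). \tag{3.3}$$

*Proof.* In case (III), place the density $\varepsilon|\nabla v|^2$ at the level $\varsigma=v$. Then (3.2) has no error term, and (3.3) follows from $\sqrt\nu|\nabla v|\le1+\nu|\nabla v|^2$.

In the other cases, call a cell *relevant* at time $t$ if $\sup_Kv>\kappa+\delta$ and $K$ is within $2h$ of the time slice of $Q_{s-\delta}$. Since $\theta+h/\sqrt\nu=o(\delta)$, a relevant cell and its neighbours lie in $Q_s$, and $v>\kappa+\delta/2$ on the cell. Write $o_K=o_K(v)$ and put
$$D_K=h^d+\nu h^{d-2}o_K^2,$$
with $\sigma_K\|v^\circ\|_K^2$ added in case (II). In both cases we shall check that
$$\int_0^{t_n}\sum_{K\text{ relevant}}D_K\,dt\lesssim\delta^{-1}\mathcal E(\kappa,s). \tag{3.4}$$
This gives (3.3), because $\sqrt\nu\,h^{d-1}o_K\le D_K$. For (3.2) it then suffices to bound the error by $C\nu^b\tau^{-3}D_K$ for each relevant cell.

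*Case (I).* Testing (2.4) with piecewise constants and using (2.5), we get
$$v_t+\sum_iD_i^0f_i(v)=\nu\Delta_hv+\sum_iD_i^-G_i,\qquad|G_i|\lesssim\theta.$$
Here $D_i^0$, $D_i^\pm$ and $\Delta_h$ are the usual central, one-sided and second difference quotients. Multiplication by $\eta'(v)$ gives
$$\eta(v)_t+\sum_iD_i^0q_i(v)-\nu\Delta_h\eta(v)+\mathcal D_\eta=\eta'(v)\sum_iD_i^-G_i,$$
$$\mathcal D_\eta=\sum_{i,\pm}\int_{v(x)}^{v(x\pm he_i)}\big(\eta'(\varsigma)-\eta'(v(x))\big)\Big(\frac\nu{h^2}\mp\frac{f_i'(\varsigma)}{2h}\Big)d\varsigma.$$
The last factor is positive and comparable to $\nu/h^2$. Hence $\mathcal D_\eta$ is the integral of $\eta''$ against a nonnegative measure, which we take as $\mu$. The two terms belonging to one face give a density of at least $c\nu h^{-2}[(v-\kappa)_+][v]$ above the level $\kappa$. On a face of a relevant cell this is at least $c\delta\nu h^{-2}[v]^2$, which proves (3.4).

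Multiply by $\varphi$ and sum by parts. Replacing difference quotients of $\varphi$ by derivatives costs $O(\sqrt\nu\,\tau^{-3}h^d)$ per relevant cell. The terms $G_iD_i^+(\eta'(v)\varphi)$ cost
$$C\theta h^d\big(o_K/h+(\tau\sqrt\nu)^{-1}\big)\lesssim\nu^b\tau^{-1}D_K.$$

*Case (II).* At each time, let $\mu$ be the sum of three parts:

- on each face, the density $|f_i(\varsigma)-\widehat f_i(v)|$ for $\varsigma$ between $v^-$ and $v^+$;
- at the centre $x_e$ of each face, the mass $\varepsilon A_e(v,v)$, spread uniformly over the levels between $\bar v^-$ and $\bar v^+$;
- at each $x_K$, the mass $\sigma_K\|v^\circ\|_K^2$ at the level $\bar v$.

By (2.1) and equivalence of norms, $\sum_{e\subset\partial K}A_e(v,v)\gtrsim h^{d-2}o_K^2$. For a relevant cell, a fraction at least $c\delta$ of each of these masses lies above $\kappa$. This proves (3.4).

Test (2.4) with $\Pi(\varphi\eta'(v))=\varphi\eta'(v)+\xi$, and put $\rho=h/(\tau\sqrt\nu)\le\sqrt\nu/\tau$. On $K$, the first-order Taylor polynomial of $\varphi\eta'(v)$ in $x-x_K$ and $v^\circ$ belongs to $\mathbb Q_k$. Therefore $|\xi|+h|\nabla\xi|\lesssim\omega_K^2+\rho^2$. The function $\xi$ is orthogonal to the time derivative and to the limiter term. Its contribution to $F-\varepsilon A$ is at most
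$$C\nu h^{d-2}o_K(\omega_K^2+\rho^2)\lesssim(\theta+\sqrt\nu\,\tau^{-2})D_K.$$

For the test function $\varphi\eta'(v)$, integration by parts gives, as in [13],
$$F(v,\varphi\eta'(v))=(q(v),\nabla\varphi)-\sum_e\int_e\varphi\int_{v^-}^{v^+}\eta''(\varsigma)\big(f_i(\varsigma)-\widehat f_i(v)\big)d\varsigma.$$
By the choice of $\alpha$, the factor $f_i(\varsigma)-\widehat f_i(v)$ has the sign of $[v]$. So this is the first part of $\mu$. Next,
$$A(v,\varphi\eta'(v))=-(\eta(v),\Delta\varphi)+\sum_e\int_e\big([v]\{\eta'(v)\}-[\eta(v)]\big)\partial_i\varphi+\sum_eA_e^\varphi(v,\eta'(v)),$$
where $A_e^\varphi$ is $A_e$ with the weight $\varphi$ in its integrals. After multiplication by $\varepsilon$, the middle sum costs $O(\rho D_K)$, and so does the replacement of $A_e^\varphi$ by $\varphi(x_e)A_e$.

Let $\eta_e''$ be the mean of $\eta''$ between $\bar v^-$ and $\bar v^+$. On $K^-\cup K^+$ we have $\eta'(v)=\text{const}+\eta_e''v+r$, where
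$$r|_{K^\pm}=\eta'(v)-\eta'(\bar v^\pm)-\eta_e''v^\circ,\qquad|r|+h|\nabla r|\lesssim\theta o_K.$$
Hence $\varepsilon A_e(v,\eta'(v))=\eta_e''\,\varepsilon A_e(v,v)+O(\theta D_K)$, which gives the second part of $\mu$.

Finally, $\theta\le\omega_K\le2\theta$ wherever $\sigma_K>0$, so
$$\sigma_K(v^\circ,\varphi\eta'(v))_K=\big(\varphi(x_K)\eta''(\bar v)+O(\theta+\rho/\theta)\big)\sigma_K\|v^\circ\|_K^2.$$
This gives the third part. Since $\theta=\nu^b$ and $b\le\frac14$, all errors are $O(\nu^b\tau^{-3}D_K)$. ∎

### 3.2. Convergence in thin slabs

For $\zeta\in\Lambda^\perp$, let $w_\zeta(y,t)$ be the entropy solution [17] of $w_t+\nabla_y\cdot f_\Lambda(w)=0$ with data $u_0(y+\zeta)$. Uniqueness gives $u(y+\zeta+\mathbf ct,t)=w_\zeta(y,t)$ a.e. By $L^1$ contraction, $w_\zeta$ depends continuously on $\zeta$ in $L^1_{\rm loc}$. Thus $w=w_{z_0}$ satisfies $w\le\kappa_*$ a.e. near $(y_0,t_0)$, where $y_0$ is the projection of $x_0$ onto $\Lambda$.

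**Lemma 3.2.** *We have $\mathcal E(\kappa,3)\lesssim1$ uniformly in $\kappa$ and $X_0$. For fixed $X_0$ and $s$, $\int_{Q_s}|v-w|\,dX\to0$.*

*Proof.* Take $\kappa=\min I-2$ and $\delta=\tau=1$, so that (3.2) applies to every entropy. Let $m$ be the supremum of $\mu(Q_1\times I)$ over all centres. It is finite by periodicity. The choice $\eta=\varsigma^2/2$ with a cutoff function gives $m\lesssim1+\nu^bm$, which proves the first claim.

The second claim is trivial if $t_0=0$. Otherwise, let $\Gamma(t,z)$ be the heat kernel on $\Lambda^\perp$ at time $t_0+1-t$. Then $\Gamma_t+\Delta_z\Gamma=0$ and $\int\Gamma\,dz=1$. (If $\Lambda=\mathbb R^d$, put $\Gamma=1$.) Let $\phi(t,y)\ge0$ be smooth with compact support in $\{t<t_0\}$. By a partition of unity and the Gaussian decay, (3.2) applies to $\phi\Gamma$ with total error $O(\nu^b)$. For convex $\eta$ we obtain
$$\int\Gamma\big(\eta(v)\phi_t+q_\Lambda(v)\cdot\nabla_y\phi\big)dX+\int\eta(u_0(y+z_0))\phi(0,y)\,dy\ge-o(1).$$

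Consider the distributions of $v(t,y,\cdot)$ under the probability measures $\Gamma\,dz$. Every weak limit is a Young measure supported in $I$ that satisfies all entropy inequalities, including the initial term. DiPerna's uniqueness theorem [9], in the form given in [11], says that such a measure is the Dirac mass at the entropy solution. Hence $\Gamma|v-w|^2\to0$ in $L^1_{\rm loc}(\{t<t_0\})$. The claim follows because $v$ is bounded and $t_n\to t_0$. ∎

### 3.3. Proof of Theorem 3.1

We use Serre's inequality [23, Theorem 2.3]. If $\mathbf T$ is a bounded, compactly supported field of symmetric positive semidefinite matrices of order $d+1$ on $\mathbb R^{d+1}$, and its row-wise divergence is a finite measure, then
$$\int(\det\mathbf T)^{1/d}\le C_d\|\operatorname{Div}\mathbf T\|_{\mathcal M}^{1+1/d}. \tag{3.5}$$

Let $X_0=(t_0,y_0,0)$ and fix a small $\delta_0>0$. Then $w\le\kappa_*$ on $Q_{15\delta_0}$. For large $n$ we also have $v\le\kappa_*+\delta_0$ on $Q_{15\delta_0}\cap\{t=0\}$, since this set is empty if $t_0>0$, and $u_0\le\kappa_*$ near $x_0$ if $t_0=0$. We take $\kappa\ge\kappa_*+\delta_0$ and $s\le15\delta_0$, so the initial term in (3.2) vanishes.

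Let $\delta\ge\nu^{b/2}$ and $\mathcal E=\mathcal E(\kappa,s)$. Let $\chi(X)$ be a standard cutoff, equal to $1$ on $Q_{s-2\delta}$ and to $0$ outside $Q_{s-\delta}$. Let $H(\varsigma)$ increase smoothly from $0$ to $1$ on $[\kappa+\delta,\kappa+2\delta]$. The letter $P\ge1$ denotes exponents depending only on $f$, $I$ and $d$.

*Step 1.* Use (3.2) with $\eta''=H$, $\varphi=\chi$ and $\tau=\delta$. Both terms on the left are nonnegative, and we get
$$\mathcal E(\kappa+3\delta,s-2\delta)\lesssim\delta^{-P}\big(|Q_s\cap\{v>\kappa\}|+\nu^b\mathcal E\big). \tag{3.6}$$

*Step 2.* Put $\mathbf a=(1,f'_\Lambda)$. By (F), for every unit vector $\mathbf n\in\mathbb R\times\Lambda$ the function $\mathbf n\cdot\mathbf a$ vanishes to at most finite order at each point of $I$. Compactness and Taylor's formula give
$$\int_\varsigma^{\varsigma+\delta}\mathbf a\otimes\mathbf a\ge c\,\delta^P\,\mathrm{Id}\qquad\text{whenever }[\varsigma,\varsigma+\delta]\subset I.$$
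Define the block diagonal tensor
$$\mathbf T=\chi\operatorname{diag}\Big(\int_\kappa^vH\,\mathbf a\otimes\mathbf a\,d\varsigma,\ \ H(v)\,\mathrm{Id}_{\Lambda^\perp}\Big),$$
and extend it by zero outside $0\le t\le t_n$. It satisfies $\mathbf T\ge c\delta^P\mathrm{Id}$ on $\Sigma=Q_{s-2\delta}\cap\{v>\kappa+3\delta\}$.

Let a subscript $\tau$ denote mollification in $x$ at the scale $\tau\sqrt\nu$. By (3.3),
$$\|\mathbf T-\mathbf T_\tau\|_{L^1}\lesssim\delta^{-P}\tau\mathcal E.$$
Apart from the factor $\chi$, each row of the first block is a pair $(\eta(v),q_\Lambda(v))$. For a test function $|\phi|\le1$, apply (3.2) to this pair with $\varphi=\chi\phi_\tau$. For the second block use $|\nabla_z\phi_\tau|\lesssim\tau^{-1}$. Together these give
$$\|\operatorname{Div}_X\mathbf T_\tau\|_{\mathcal M}\lesssim\delta^{-P}\tau^{-4}\mathcal E.$$

At each point of $\Sigma$, either $|\mathbf T-\mathbf T_\tau|$ or the least eigenvalue of $\mathbf T_\tau$ is at least $c\delta^P/2$. Chebyshev's inequality and (3.5) yield
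$$|\Sigma|\lesssim\delta^{-P}\big(\tau\mathcal E+(\tau^{-4}\mathcal E)^{1+1/d}\big).$$
For $\mathcal E\le1$ choose $\tau=\delta\max\{\mathcal E^\beta,\nu^{b/2}\}$ with $\beta=1/(5d+4)$, so that $(1-4\beta)(1+1/d)=1+\beta$. Combining the result with (3.6), we obtain
$$\mathcal E(\kappa+6\delta,s-6\delta)\le C\delta^{-P}\big(\mathcal E^\beta+\nu^{b/2}\big)\mathcal E. \tag{3.7}$$

*Step 3.* Fix $P$ as in (3.7). Start from $\kappa_0=\kappa_*+4\delta_0$ and $s_0=13\delta_0$, and set
$$\delta_j=2^{-j}\delta_0,\qquad\kappa_{j+1}=\kappa_j+6\delta_j,\qquad s_{j+1}=s_j-6\delta_j,\qquad\mathcal E_j=\mathcal E(\kappa_j,s_j).$$
Lemma 3.2 and (3.6) show that $\mathcal E_0\to0$ as $n\to\infty$. Fix any $J\ge P/\beta$. If $\mathcal E_j\le2^{-jJ}\mathcal E_0$ and $\delta_j\ge\nu^{b/(4P)}$, then
$$\mathcal E_{j+1}\le C\big(\delta_0^{-P}\mathcal E_0^\beta+\nu^{b/4}\big)\mathcal E_j\le2^{-J}\mathcal E_j$$
for large $n$. We iterate until $\delta_j<\nu^{b/(4P)}$. As $J$ is arbitrary,
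$$\mathcal E(\kappa_*+16\delta_0,\delta_0)=O(\nu^N)\qquad\text{for every }N. \tag{3.8}$$

On the other hand, $v(\cdot,t_n)$ has oscillation $o(1)$ on a cube of side $\nu^2$ containing $x_n$. If $h\ge\nu^2$, choose the cube inside a cell and use (2.5). If $h<\nu^2$, use Lemma 2.2. In case (III), use the parabolic estimate $|\nabla u^\varepsilon|\lesssim\varepsilon^{-1}$. Thus $v(x_n,t_n)\ge\kappa_*+17\delta_0$ would make the left side of (3.8) at least $\nu^{2d}$. This is impossible for large $n$, and $\delta_0$ is arbitrary. ∎

## 4. Construction of correction functions

In this section $\tilde u$ solves
$$\tilde u_t+\nabla\cdot f(\tilde u)=\varepsilon\Delta\tilde u+g\qquad\text{on }\mathbb T^d\times[0,T], \tag{4.1}$$
and all its derivatives are bounded independently of $\varepsilon$. We put $a=f'(\tilde u)$ and $\lambda=\varepsilon/h$, and we assume
$$\lambda+\min_i|a_i|\ge c>0. \tag{4.2}$$
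Let $\tilde u_h$ solve the scheme without limiter, $\partial_t\tilde u_h=N_h(\tilde u_h)+\Pi g$, with $\tilde u_h(0)=\Pi\tilde u(0)$.

### 4.1. The cell problem

For constant $a$, let $\mathcal B_{a,\lambda}$ be the form $C_a-\lambda A$ on the single cell $Y$, with mesh size $1$ and opposite faces identified. It vanishes when either argument is constant. Define $B:\mathbb Q_k\to\mathbb Q_k$ by $(Bw,v)_Y=\frac h\nu\mathcal B_{a,\lambda}(w,v)$.

**Lemma 4.1.** *On polynomials of mean zero, $\|e^{sB}\|\le Ce^{-cs}$ for $s\ge0$ and $\|B^{-1}\|\le C$, uniformly for bounded $a$ satisfying (4.2).*

*Proof.* The parameters $(a,h/\nu,\varepsilon/\nu)$ range in a set with compact closure. It suffices to show that, on this closure, all eigenvalues have negative real part. If $\varepsilon/\nu>0$, this follows from (2.1) and (2.3).

Suppose $\varepsilon/\nu=0$. By (2.3), an eigenfunction $w$ whose eigenvalue has nonnegative real part satisfies $[w]=0$. Then $Bw=-\frac h\nu a\cdot\nabla w$ by (2.2). Since $a\cdot\nabla$ is nilpotent on $\mathbb Q_k$, we get $a\cdot\nabla w=0$. The polynomial $w(y+e_i)-w(y)$ is therefore constant along $a$ and vanishes on $y_i=-\frac12$. As $a_i\ne0$, it vanishes identically. Thus $w$ is a periodic polynomial of mean zero, so $w=0$. ∎

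Applying the lemma with $d=1$, we find a unique monic polynomial $R_{a,\lambda}$ of degree $k+1$ such that
$$\int_{-1/2}^{1/2}R_{a,\lambda}=0,\qquad\mathcal B_{a,\lambda}(R_{a,\lambda},v)=0\quad\text{for all }v\in\mathbb P_k. \tag{4.3}$$
Its coefficients are bounded and Lipschitz in $a$, uniformly under (4.2).

### 4.2. Correction functions

We treat all translates of the mesh together. A function $U(x,t)\in\mathbb Q_k$, defined for every $x\in\mathbb T^d$, gives on any translate the piecewise polynomial $U_h(x_K+hy,t)=U(x_K,t)(y)$. For a scalar function $p$, put $p^\sharp(x,t)(y)=p(x+hy,t)$. Let $t_*=h^2/\nu\lesssim h$. In these variables the residual of the scheme is
$$\operatorname{Res}(U)=\Pi\partial_tU-t_*^{-1}\mathcal F(U)-\Pi g^\sharp,\qquad\mathcal F=\tfrac h\nu\mathcal F_c+\tfrac\varepsilon\nu\mathcal F_d.$$
Here $\mathcal F_c$ and $\mathcal F_d$ are fixed smooth functions of $U(x)$ and $U(x\pm he_i)$, and $\mathcal F_d$ is linear. They are also defined when the arguments are arbitrary smooth functions of $y$. We use three facts.

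1. *Consistency.* We have $\operatorname{Res}(p^\sharp)=\Pi(p_t+\nabla\cdot f(p)-\varepsilon\Delta p-g)^\sharp$.
2. *Conservation.* The mean of $\mathcal F$ over $Y$ is a sum of differences of numerical fluxes at $x$ and $x-he_i$. So the mean of a Taylor remainder of $\mathcal F$ that is smooth in $x$ gains a factor $h$.
3. *Linearization.* The derivative of $\mathcal F$ at the constant $\tilde u(x,t)$, applied to the same polynomial in all cells, is the operator $B=B(x,t)$ of Lemma 4.1.

In this subsection, $O(Z)$ denotes a function all of whose derivatives in $x,y,t$ are bounded by constants times $Z$. An initial layer term $L(Z)$ is a function whose derivatives in $x,y$ are bounded by $CZe^{-ct/t_*}$, where $C$ and $c$ may depend on the derivative. Put
$$\mathcal Lp=p_t+\nabla\cdot(ap)-\varepsilon\Delta p.$$
Energy estimates give, uniformly in $\varepsilon$,
$$\mathcal Lp=O(Z),\quad p(0)=O(Z)\qquad\Longrightarrow\qquad p=O(Z). \tag{4.4}$$
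This remains true when only spatial derivatives are counted.

**Lemma 4.2.** *For every $n\ge k+1$ there is a $\mathbb Q_k$-valued function $U=U^o+U^l$ with*
$$U^o=\tilde u^\sharp+p_0(x,t)+O(h^{k+1}),\qquad p_0=O(\nu h^k),\qquad U^l=L(h^{k+1}),$$
*such that the quantities*
$$r=t_*\operatorname{Res}(U^o),\qquad r^l=t_*\operatorname{Res}(U)-r,\qquad r^0=U(0)-\Pi\tilde u^\sharp(0)$$
*satisfy $r=O(h^n)$, $\bar r=O(h^{n+1})$, $r^l=L(h^n)$ and $r^0=O(h^n)$.*

*Proof.* For $n=k+1$ take $U=U^o=\Pi\tilde u^\sharp$, and use facts 1 and 2. To pass from $n$ to $n+1$ we add three corrections.

First let $W=B^{-1}r^\circ=O(h^n)$. Since $U^o(x\pm he_i)=\tilde u(x)+O(h)$, fact 3 gives
$$r':=t_*\operatorname{Res}(U^o+W)=r-BW+O(h^{n+1})=O(h^{n+1}).$$

Second, for each $x$ let $V$ solve
$$t_*\partial_tV=B(x,0)V-r^l,\qquad V^\circ(0)=-W(0)-(r^0)^\circ,\qquad\bar V(T)=0.$$
The equations for $V^\circ$ and $\bar V$ decouple. Lemma 4.1 and the formula $\bar V(t)=t_*^{-1}\int_t^T\overline{r^l}$ give $V=L(h^n)$.

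Third, let $p$ solve
$$\mathcal Lp=-t_*^{-1}\overline{r'},\qquad p(0)=-\bar V(0)-\overline{r^0}.$$
By (4.4), $p=O(\nu h^{n-1})$.

Replace $U^o$ by $U^o+W+\Pi p^\sharp$, $U^l$ by $U^l+V$, and $p_0$ by $p_0+p$. The new initial error is $\Pi p^\sharp(0)-p(0)=O(h^{n+1})$, because $p(0)=O(h^n)$. Linearizing $\mathcal F$ at $\tilde u^\sharp$ and using fact 1, we find that the new $r$ equals
$$r'-\Pi(\overline{r'})^\sharp+O(h^{k+1}\cdot\nu h^{n-1})+\tfrac h\nu O(h^k\cdot\nu h^{n-1}).$$
The last two terms come from $\Pi p^\sharp-p^\sharp$ and from the nonlinearity of $\mathcal F_c$. The whole expression is $O(h^{n+1})$. Its mean is $O(h^{n+2})$, by Taylor's formula for the first two terms and by fact 2 for the others.

The new $r^l$ is
$$r^l+t_*\partial_tV-B(x,t)V+L(h^{n+1})=\big(B(x,0)-B(x,t)\big)V+L(h^{n+1}).$$
This is $L(h^{n+1})$, since $t\,L(Z)=L(t_*Z)$. ∎

### 4.3. Estimate

Let $\mathcal K$ be the combination of the $2k+1$ central integer translates of the centred B-spline of order $k+1$ that reproduces polynomials of degree $2k$ by convolution [1, 6]. Put $\mathcal K_h(x)=h^{-d}\prod_i\mathcal K(x_i/h)$.

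**Theorem 4.1.** *For small $h$, the solution $\tilde u_h$ exists on $[0,T]$, and*
$$|\tilde u-\tilde u_h|\lesssim h^{k+1},\qquad|\tilde u-\mathcal K_h*\tilde u_h|\lesssim\nu h^{2k}.$$
*For fixed $t_1>0$, $t\ge t_1$ and $x=x_K+hy$, we have pointwise*
$$\tilde u-\tilde u_h=h^{k+1}\sum_ic_iR_i(y_i)+O(h^{k+2}+\nu h^{2k}),\qquad\partial_i(\tilde u-\tilde u_h)=h^kc_iR_i'(y_i)+O(h^{k+1}),$$
*where $c_i=\partial_i^{k+1}\tilde u(x_K,t)/(k+1)!$ and $R_i=R_{a_i(x_K,t),\lambda}$.*

*Proof.* Take $U$ from Lemma 4.2 with $n$ large. From now on $O(\cdot)$ counts only derivatives in $x$ and $y$.

*Step 1: supercloseness.* Put $z=\tilde u_h-U_h$. While $\|z\|_\infty\le h$, we have $|f(U_h+z)-f(U_h)-az|\lesssim h|z|$. By (2.1), (2.3) and the inverse inequality,
$$\tfrac d{dt}\|z\|\lesssim\|z\|+h^{n-2},\qquad\|z(0)\|\lesssim h^n.$$
Gronwall's inequality and continuation give $\|z\|_\infty\lesssim h^{n-2-d/2}$ on $[0,T]$. It therefore suffices to study $E=\tilde u^\sharp-U$.

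*Step 2: the averaged error.* The error at $x$, averaged over all translates of the mesh, is
$$M(x,t)=\int_YE(x-hy,t)(y)\,dy.$$
Let $\ell_x(v)$ be the residual of $U$ on the cell centred at $x$, divided by $h^d$, for an arbitrary test function $v\in C^1(Y)$. It consists of integrals of $v$ and $\nabla v$ over $Y$ and its faces. On $\mathbb Q_k$ it is $O(h^{n-2})$.

We claim that the densities of $\ell_x$ are $O(\nu h^{k-1})$. It suffices to consider $\ell_x(v-\Pi v)$, in which the time derivative drops out. Replacing $U$ by $(\tilde u+p_0)^\sharp$ in the other terms changes them by $O(t_*^{-1}h^{k+1})=O(\nu h^{k-1})$. After this replacement, consistency reduces them to $(\phi^\sharp,v-\Pi v)_Y$ with a scalar $\phi=O(1)$. This is $O(h^{k+1})$, and the claim follows.

For smooth periodic $\varphi$, integration by parts gives $A(U_h,\varphi)=-(U_h,\Delta\varphi)$. Sum the residual over the cells, average over the translates, and subtract (4.1). We obtain
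$$(\mathcal LM+\nabla\cdot\mathcal Q,\varphi)=-\int_{\mathbb T^d}\ell_x(\varphi^\sharp(x))\,dx,$$
where $\mathcal Q$ is the average of the quadratic remainder $f(\tilde u)-f(U_h)-a(\tilde u-U_h)$.

Expand $\varphi(x+hy)$ to degree $k$ with integral remainder, and move all $x$-derivatives and shifts onto the densities of $\ell_x$. The Taylor polynomial lies in $\mathbb Q_k$ and contributes $O(h^{n-2})$. The remainder contributes $O(h^{k+1}\cdot\nu h^{k-1})$. Hence
$$\mathcal LM=-\nabla\cdot\mathcal Q+O(\nu h^{2k}). \tag{4.5}$$
At $t=0$ the function $E$ is $O(h^{k+1})$ and is orthogonal to $\mathbb Q_k$ up to $O(h^n)$. Taylor expansion of $E(x-hy,0)$ in its first argument gives $M(0)=O(h^{2k+2})$.

Since $E=O(h^k)$, (4.4) and (4.5) first give $M=O(h^{2k})$. Both $E$ and $M$ equal $-p_0+O(h^{k+1})$, so $E=O(h^{k+1})$. This is the first assertion. It also gives $\mathcal Q=O(h^{2k+2})$, and a second use of (4.5) yields
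$$M=O(\nu h^{2k}). \tag{4.6}$$

*Step 3: the filter.* We have
$$\mathcal K_h*(\tilde u-U_h)(x)=\int_Y\sum_Kh^d\,\mathcal K_h(x-hy-x_K)\,E(x_K)(y)\,dy.$$
For B-splines of order $k+1$, lattice sums against polynomials of degree $k$ equal the corresponding integrals. Expanding $E$ about $x-hy$, we see that the inner sum is $E(x-hy)(y)+O(h^{2k+2})$. The right side is therefore $M(x)+O(h^{2k+2})$. Since $\tilde u-\mathcal K_h*\tilde u=O(h^{2k+1})$, the second assertion follows from (4.6).

*Step 4: the leading term.* For $t\ge t_1$ the layer terms are negligible, and we discard them. Lemma 4.2 gives $t_*\partial_tE=O(h^{k+2})$. Subtracting $\operatorname{Res}(U^o)$ from $\operatorname{Res}(\tilde u^\sharp)=0$ and linearizing, we get
$$\tfrac h\nu\mathcal B_{a,\lambda}(E,v)=O(h^{k+2})\qquad(v\in\mathbb Q_k).$$
Moreover $\bar E=M+O(h^{k+2})$. The only monomials of degree $k+1$ outside $\mathbb Q_k$ are the $y_i^{k+1}$, so
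$$E-\Pi E=h^{k+1}\sum_ic_i(y_i^{k+1}-\Pi y_i^{k+1})+O(h^{k+2}).$$
The function $M+h^{k+1}\sum_ic_iR_i(y_i)$ satisfies these three relations without remainders. This follows from (4.3), because the part of $\mathcal B_{a,\lambda}$ belonging to a direction $j$ vanishes on functions independent of $y_j$. By Lemma 4.1, this function differs from $E$ by $O(h^{k+2})$ in $C^1(Y)$. ∎

## 5. Superconvergence

Call $(x_0,t_0)$, with $t_0>0$, a *regular point* if $u$ is smooth near it and in a neighbourhood, relative to $t\ge0$, of the backward characteristic
$$x_*(t)=x_0-(t_0-t)f'(u_*),\qquad0\le t\le t_0,\qquad u_*=u(x_0,t_0).$$
Call it *nonsonic* if $f_i'(u_*)\ne0$ for all $i$.

### 5.1. The pollution error

Fix a nonsonic regular point, and take $T$ slightly larger than $t_0$. Put $\mathcal N_r=\{|x-x_*(t)|<r,\ 0\le t\le T\}$. For small $r$, the solution $u$ is smooth on $\mathcal N_{5r}$ and close to $u_*$ there. Cutting off $u-u_*$, we obtain a smooth periodic function $\tilde u^0$ such that $\tilde u^0=u$ on $\mathcal N_{3r}$ and all $f_i'(\tilde u^0)$ are nowhere zero. The source
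$$g=\partial_t\tilde u^0+\nabla\cdot f(\tilde u^0)$$
vanishes on $\mathcal N_{3r}$.

Let $\tilde u^\varepsilon$ solve (4.1) with this source and the initial value $\tilde u^0(0)$. While $\|\tilde u^\varepsilon-\tilde u^0\|_{W^{1,\infty}}\le1$, the usual $H^m$ energy estimates [16] give $\|\tilde u^\varepsilon-\tilde u^0\|_{H^m}\le C_m\varepsilon$ for every $m$. For small $\varepsilon$ they hold on $[0,T]$ by continuation. So Theorem 4.1 applies to $\tilde u^\varepsilon$ and its DDG approximation $\tilde u_h$.

In this subsection $a=f'(\tilde u^0)$. Let $L_0$ be its Lipschitz constant in $x$, and let $c_0=r^2/(2T)$. On $\mathcal N_{2r}$ define
$$\Psi=e^{2L_0t}|x-x_*(t)|^2+c_0t.$$
Since $x_*'=a(x_*,t)$, we have
$$\Psi_t+a\cdot\nabla\Psi\ge c_0\qquad\text{on }\mathcal N_{2r}. \tag{5.1}$$
Extend $\Psi$ smoothly to the torus with $\Psi\ge r^2$ outside $\mathcal N_r$. Then $\Omega=\{\Psi<r^2\}$ is a neighbourhood of the characteristic.

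**Theorem 5.1.** *On each compact subset of $\Omega$, for small $\nu$,*
$$|u_h-\tilde u_h|\lesssim h^{-d/2}e^{-c/\nu},\qquad|\partial^j(u^\varepsilon-\tilde u^\varepsilon)|\le C_je^{-c_j/\varepsilon}$$
*for every space-time derivative $\partial^j$. The second difference vanishes if $\varepsilon=0$.*

*Proof.* By Theorem 3.1, $u_h$ and $u^\varepsilon$ converge to $u$ uniformly on $\mathcal N_{2r}$.

*Step 1: the exact solutions.* In $\Omega$ the difference $u^\varepsilon-\tilde u^\varepsilon$ has zero initial values and is annihilated by an operator
$$\partial_t+f'(u^\varepsilon)\cdot\nabla+c(x,t)-\varepsilon\Delta$$
with bounded $c(x,t)$. By (5.1), for a small fixed $\gamma>0$ and all small $\varepsilon$,
$$\exp\big(\gamma(\Psi-l)/\varepsilon\big)\quad\text{is a supersolution on }\{\Psi<l\},\qquad l\le r^2. \tag{5.2}$$
The maximum principle with $l=r^2$ proves the second estimate for $j=0$. By parabolic regularity, each derivative of $u^\varepsilon$ is bounded by a power of $1/\varepsilon$. Interpolation gives the estimate for all $j$.

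*Step 2: the weighted error equation.* Put
$$w=u_h-\tilde u_h,\qquad\psi=e^{-\gamma\Psi/\nu},\qquad\psi_0=e^{-\gamma r^2/\nu},$$
with a small $\gamma$ to be chosen. Let $\psi_h=\psi(x_K,t)$ on $K$, and set
$$z=\psi_hw,\qquad J^2=\sum_e\|\psi[w]\|_e^2,\qquad\mathcal D=\varepsilon\|z\|_E^2+J^2.$$
On each cell $\psi/\psi_h=1+O(\gamma h/\nu)$. Treating $\varepsilon<h$ and $\varepsilon\ge h$ separately, we find
$$\tfrac\nu hJ^2\lesssim\mathcal D+\gamma^2\nu^{-1}\|z\|^2,\qquad\nu\|z\|_E^2\lesssim\mathcal D+\nu^{-1}\|z\|^2. \tag{5.3}$$
We test the difference of the two schemes with $\Pi(\psi^2w)=\psi^2w+\xi$. Since $\xi=(\Pi-\mathrm{Id})((\psi^2-\psi_h^2)w)$,
$$\|\xi\|_K+h^{1/2}\|\xi\|_{\partial K}\lesssim\frac{\gamma h}\nu\,\psi_h\|z\|_K.$$

*Linear terms.* The function $\xi$ is orthogonal to $a(x_K,t)\cdot\nabla w$ on $K$. So the second formula in (2.2) gives
$$|C_a(w,\xi)|\lesssim\|z\|^2+\gamma\nu^{-1/2}\|z\|J.$$
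We can write $\Pi(\psi^2w)=\psi_h(z+z')$ with $\|z'\|+h\|z'\|_E\lesssim\gamma h\nu^{-1}\|z\|$. Lemma 2.1 then gives
$$-\varepsilon A(w,\Pi(\psi^2w))\le-c\varepsilon\|z\|_E^2+C\gamma^2\nu^{-1}\|z\|^2.$$
Outside $\mathcal N_r$, the function $w$ is bounded and $\psi\le\psi_0$. Thus (2.3) and (5.1) give
$$(\psi\psi_t,w^2)+C_a(w,\psi^2w)\le-c\gamma\nu^{-1}\|z\|^2-\tfrac\alpha2J^2+C\|z\|^2+C\nu^{-1}\psi_0^2.$$

*Nonlinear remainder and source.* By uniform convergence on $\mathcal N_{2r}$, there is $\delta_\nu\to0$ such that
$$\psi\,|f(u_h)-f(\tilde u_h)-aw|+\psi|g|\le\delta_\nu\psi|w|+C\psi_0$$
everywhere. By (5.3), these terms contribute at most
$$C(\delta_\nu\|z\|+\psi_0)(\|z\|_E+\nu^{-1}\|z\|)\le C(\delta_\nu+\gamma^2)\big(\mathcal D+\nu^{-1}\|z\|^2\big)+C_\gamma\nu^{-1}\psi_0^2.$$

*Limiter.* Suppose $\sigma_K>0$. Then $\omega_K(u_h)\ge\theta$, while $o_K(\tilde u_h)\lesssim h=o(\theta)$. Hence $(u_h^\circ,w)_K\ge\frac12\|u_h^\circ\|_K^2$, and
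$$-\sigma_K(u_h^\circ,\psi^2w)_K\le-\psi_h^2\,\sigma_K\|u_h^\circ\|_K\Big(\tfrac12\|u_h^\circ\|_K-C\frac{\gamma h}\nu\|w\|_K\Big).$$
The right side is nonpositive unless $\|u_h^\circ\|_K\lesssim\gamma h\nu^{-1}\|w\|_K$. The neighbouring cells satisfy $\omega_{K'}\le2\theta\le2\omega_K$, so (2.5) implies
$$\sigma_K\|u_h^\circ\|_K\lesssim\nu h^{-2}\big(\|u_h^\circ\|_K+h^{1/2}\|[w]\|_{\partial K}\big).$$
The limiter therefore contributes at most $C\gamma^2\nu^{-1}\|z\|^2+C\gamma h^{-1/2}\|z\|J$.

*Step 3: conclusion.* Add these estimates and use Young's inequality and (5.3). For small $\gamma$ and $\nu$,
$$\tfrac12\tfrac d{dt}\|\psi w\|^2\le-\big(c\gamma-C(\gamma^2+\delta_\nu+\nu)\big)\nu^{-1}\|z\|^2+C_\gamma\nu^{-1}\psi_0^2.$$
Fix $\gamma$ small and then take $\nu$ small, so that the first term is nonpositive. Since $w(0)=0$ on $\mathcal N_{2r}$, we obtain $\|\psi w\|\lesssim\nu^{-1/2}\psi_0$. On a compact subset of $\Omega$ we have $\psi_0/\psi\le e^{-c/\nu}$. The inverse inequality completes the proof. ∎

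### 5.2. Superconvergence at regular points

**Theorem 5.2.** *Let $d\ge1$ and $k\ge1$, and assume (F). Let $\mathcal S$ be a compact set of nonsonic regular points. There are $C$ and $h_0>0$ such that, for all $h\le h_0$ and all $\varepsilon\in[0,1]$, the solution of (2.4) satisfies on $\mathcal S$*
$$|u^\varepsilon-u_h|\le Ch^{k+1},\qquad|u^\varepsilon-\mathcal K_h*u_h|\le C(h+\varepsilon)h^{2k}. \tag{5.4}$$
*Moreover, if $K\times\{t\}$ meets $\mathcal S$, then at all points $x=x_K+hy$ of $K$,*
$$\Big|u^\varepsilon-u_h-h^{k+1}\sum_{i=1}^dc_iR_i(y_i)\Big|\le C(h^{k+2}+\varepsilon h^{2k}), \tag{5.5}$$
$$\big|\partial_i(u^\varepsilon-u_h)-h^kc_iR_i'(y_i)\big|\le Ch^{k+1}. \tag{5.6}$$
*Here $c_i=\partial_i^{k+1}u^\varepsilon(x_K,t)/(k+1)!$, and $R_i$ is the polynomial (4.3) with $a=f_i'(u^\varepsilon(x_K,t))$ and $\lambda=\varepsilon/h$.*

*Proof.* By compactness it suffices to work near one point, in the setting of Section 5.1. Let $c_*>0$ be small.

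*Case 1: $\nu|\log h|\le c_*$.* Here $\nu\to0$ as $h\to0$. The differences in Theorem 5.1, with derivatives up to order $k+1$, are $O(h^{2k+2})$ if $c_*$ is small enough. All assertions follow from Theorem 4.1 applied to $\tilde u^\varepsilon$.

*Case 2: $\nu|\log h|>c_*$.* For small $h$ we have $\nu=\varepsilon\ge h$ and $\varepsilon^{-1}\lesssim|\log h|$. We apply Section 4 to $u^\varepsilon$ itself, with $g=0$. Condition (4.2) holds because $\lambda\ge1$.

We now let $O(Z)$ mean that each derivative obeys two bounds:

- $C\varepsilon^{-N}Z$ on $\mathbb T^d\times[0,T]$, for some $N$;
- $CZ$ on each compact subset of $\Omega$.

The meaning of $L(Z)$ is changed in the same way. If $\varepsilon$ is bounded below, the second bound follows from the first. So Theorem 5.1 shows that $u^\varepsilon=O(1)$ in the new sense.

Since $h\varepsilon^{-N}\to0$ for every $N$, both bounds are preserved by the local operations of Section 4. These are products, compositions, shifts by $O(h)$, Taylor expansions and the inversion of $B$. They are also preserved by the ordinary differential equation for $V$, since layer terms are exponentially small for $t\ge\sqrt h$. Only two steps of Section 4 are not local, namely the implication (4.4) and the supercloseness estimate. We check both.

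*The implication (4.4).* The evolution defined by $\mathcal Lp=0$ is an $L^1$ contraction. So $\|p\|_{L^1}\lesssim\varepsilon^{-N}Z$. Insert the Nash inequality
$$\|p\|^2\le\epsilon_1\|\nabla p\|^2+C\epsilon_1^{-d/2}\|p\|_{L^1}^2,\qquad\epsilon_1=c\,\varepsilon^2,$$
into the $L^2$ energy estimate. This bounds $p$ in $L^\infty(L^2)\cap L^2(H^1)$ by $C\varepsilon^{-N}Z$, with a larger $N$. Differentiating the equation gives the global bound for all derivatives by induction.

For the local bound we may assume that $\varepsilon$ is small. Fix $l<r^2$ and a cutoff $\chi$ supported in $\Omega$, with $\chi=1$ on $\{\Psi\le l\}$. Let $\tilde p$ solve the equation linearized about $\tilde u^\varepsilon$, with source $\chi\mathcal Lp$ and initial value $\chi p(0)$. All its derivatives are bounded by $CZ$ on the whole torus.

On $\{\Psi<l\}$, the function $p-\tilde p$ has zero initial values and boundary values at most $C\varepsilon^{-N}Z$. By Theorem 5.1, $|\mathcal L(p-\tilde p)|\lesssim e^{-c/\varepsilon}Z$ there, and $\nabla\cdot f'(u^\varepsilon)$ is bounded. The barrier (5.2) gives $|p-\tilde p|\lesssim e^{-c/\varepsilon}Z$ on compact subsets of $\{\Psi<l\}$. Interpolation extends this to derivatives. Hence (4.4) holds in the new sense, with or without time derivatives.

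*Supercloseness.* With $z$ as in Step 1 of the proof of Theorem 4.1, and while $\|z\|_\infty\le1$,
$$|F(U_h+z,z)-F(U_h,z)|\lesssim\|z\|\|z\|_E.$$
Absorbing this term by the diffusion gives the Gronwall factor $e^{C/\varepsilon}\le h^{-C/c_*}$. This fixed power of $h$ is compensated by increasing $n$.

The conclusions of Theorem 4.1 thus hold with uniform constants on compact subsets of $\Omega$. Globally, the solution without limiter satisfies $\omega_K\lesssim h\varepsilon^{-N}=o(\theta)$. It therefore coincides with $u_h$. ∎

**Corollary 5.1.** *Let $k\ge2$. On the cells meeting $\mathcal S$, and uniformly in $\varepsilon\in[0,1]$:*

1. *the error of the cell average is $O(h^{k+2})$;*
2. *the error is $O(h^{k+2})$ at points where $R_i(y_i)=0$ for all $i$;*
3. *the error of $\partial_iu_h$ is $O(h^{k+1})$ where $R_i'(y_i)=0$.*

*The same holds for $k=1$ if $\varepsilon\lesssim h$.*

*Proof.* Use (5.5), (5.6) and the fact that $R_i$ has mean zero. ∎

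**Remark 5.1.** By Lemma 2.2, if $h\le c\,\varepsilon^{1+2b}$, then Theorem 5.2 concerns the DDG method with no limiter at all. Formula (5.5) also shows that the order $k+1$ in (5.4) cannot be improved.

**Remark 5.2.** For $\lambda=0$, (4.3) says that $R_{a,0}$ is orthogonal to $\mathbb P_{k-1}$, so it is a generalized Radau polynomial. As $\lambda\to\infty$, it converges at the rate $1/\lambda$ to the solution of (4.3) for the form $A$ alone.

For $k\ge2$, this limit is the Lobatto polynomial $R$ exactly when $\{R'\}+\beta_1[R'']=0$. The endpoint values of the Legendre polynomials show that this means $\beta_1=1/(2k(k+1))$ for even $k$, and that it always holds for odd $k$. For fixed $\varepsilon>0$ we thus recover the Lobatto and Gauss points of [29]. This also accounts for Table 2 of [29], where changing $\beta_1$ destroys superconvergence at these points for $k=2,4$ but not for $k=3$.

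## 6. Examples

We apply the theorem to the two fluxes tested in [29], with $u_0=\sin(x_1+x_2)$, no source term and arbitrary $\varepsilon\in[0,1]$. In both cases (F) holds with $\Lambda=\mathbb R(1,1)$.

**Example 6.1.** Let $f_1=f_2=u^2/2$. At $t=\frac12$ the entropy solution forms a stationary shock on $x_1+x_2=\pi$ modulo $2\pi$. Every point off the lines $x_1+x_2\in\pi\mathbb Z$ is regular, and $u\ne0$ there. Theorem 5.2 holds on all compact subsets of $\{t>0\}$ that avoid these lines, before and after the shock forms.

**Example 6.2.** Let $f_1=f_2=\sin u$, which is nonconvex on the range of $u_0$. Since $|u|\le1$, we have $f_i'(u)\ge\cos1>0$. Theorem 5.2 holds near every regular point.

## 7. Conclusion

We have proved that the DDG method keeps its optimal pointwise order and its superconvergence after shock formation, in any dimension and uniformly for $0\le\varepsilon\le1$. The filtered error is $O((h+\varepsilon)h^{2k})$. The superconvergence points are determined by a one-dimensional cell problem that depends on the cell Péclet number.

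The results concern scalar equations, uniform periodic Cartesian meshes and the semidiscrete scheme. They exclude sonic points, and the constants are not tracked as a shock is approached. When $h>c\,\varepsilon^{1+2b}$, the proof uses the limiter. The same statement should not be expected for systems, where characteristics crossing a numerical shock can carry first-order errors [10].
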